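\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sublem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fF}{\mathfrak{F}}

\begin{document}

\title[Amenable traces and norm approximation]{Amenable traces, norm
approximation and embeddings of II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

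\begin{abstract}
Amenable traces are those which can be recovered from completely positive
maps to matrices that are almost multiplicative in the $2$-norm. We ask which
II$_1$ factors can take the place of the matrices when the maps must be almost
multiplicative in operator norm. For every Connes embeddable tracial von
Neumann algebra $N$ we construct an amenable trace on a Popa algebra which can
be approximated in this way in a factor $M$ only if $N$ embeds into an
amplification of $M$.

Among the consequences are the following.
\begin{enumerate}
\item A II$_1$ factor approximates all amenable traces in norm if and only if
its amplifications contain all Connes embeddable algebras.
\item No II$_1$ factor with separable predual approximates all amenable
traces in norm.
\item Some amenable trace on a simple quasidiagonal C$^*$-algebra lies outside
the closed convex hull of the quasidiagonal traces and the traces with
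hyperfinite GNS representation.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A C$^*$-algebra with a trace has two natural notions of smallness, given by
the operator norm and by the $2$-norm. Connes' work on injective factors
\cite{Co} provides very strong approximation theorems for the second. Much of
the classification theory of nuclear C$^*$-algebras consists in converting
them into statements about the first. It is therefore natural to ask how much
of this conversion is possible for an arbitrary C$^*$-algebra, and at what
cost.

Here we measure the cost by the size of the II$_1$ factor in which the norm
approximation takes place. The answer is the largest conceivable one. A factor
which always suffices must already contain, up to amplification, every tracial
von Neumann algebra that can be approximated by matrices.

\vspace{2mm}
\noindent{1.1. \bf Two Ways to Approximate a Trace}

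A tracial state $\tau$ on a C$^*$-algebra $A$ is \emph{amenable} if there are
unital completely positive (u.c.p.) maps $\phi_n:A\to M_{k(n)}(\C)$ such that
$\tr\circ\phi_n\to\tau$ weak-$*$ and
$\|\phi_n(xy)-\phi_n(x)\phi_n(y)\|_2\to0$ for all $x,y\in A$. It is
\emph{quasidiagonal} if the last limit can be taken in operator norm. Brown
studied these two classes in \cite{Br1,Br2}. (In \cite{Br1} they are called
weakly approximately finite dimensional and approximately finite dimensional
traces.) He tied them to Elliott's program and asked whether they coincide
\cite[Section 11, Question 2]{Br1}.

For faithful traces on algebras satisfying the UCT the answer is yes in the
nuclear case, by Tikuisis, White and Winter \cite{TWW}, and in the exact case,
by Gabe \cite{Ga}; see also \cite{Sc}. Lin has announced a proof without the
UCT for unital simple nuclear algebras \cite{Li}. In general the answer is no,
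since Ozawa has shown that the hyperfinite II$_1$ factor $R$ is not
quasidiagonal \cite{Oz2}. Moradi then showed that the quasidiagonal traces need
not form a face \cite{Mo}. Property (T) obstructions to norm approximation by
matrices also appear in Eckhardt's construction of non-MF groups \cite{Ec}.

The trace supplied by Ozawa's theorem lives on a subalgebra of $R$. It is thus
perfectly approximated in norm as soon as the matrix algebras are replaced by
$R$. This suggests that a positive answer might be restored by allowing
continuous dimensions, or perhaps by allowing some fixed factor larger than
$R$.

\begin{defn}\label{def:MQD}
Let $M$ be a II$_1$ factor. A tracial state $\tau$ on $A$ is
\emph{$M$-quasidiagonal} if there are amplifications $M^{t_n}$ of $M$ and
u.c.p.\ maps $\phi_n:A\to M^{t_n}$ such that
\[
\|\phi_n(xy)-\phi_n(x)\phi_n(y)\|\to0\quad\text{and}\quad
\tr(\phi_n(x))\to\tau(x)\qquad(x,y\in A).
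\]
\end{defn}

Quasidiagonal traces are $M$-quasidiagonal for every $M$. So are traces whose
GNS algebra is hyperfinite, because that algebra embeds into $R\subset M$.
These include all amenable traces on locally reflexive algebras, with no UCT
assumption \cite[Theorems 3.8 and 6.1]{Br1}.

\vspace{2mm}
\noindent{1.2. \bf Approximation Forces Embedding}

Call a tracial von Neumann algebra \emph{embeddable} if it has separable
predual and embeds into the tracial ultrapower $R^\omega$. Recall from
\cite{Po,Br1} that a simple separable unital C$^*$-algebra is a \emph{Popa
algebra} if each finite subset almost commutes with the unit $f$ of a nonzero
finite dimensional subalgebra, and is almost contained in that subalgebra after
compression by $f$. Such algebras are quasidiagonal. Our main result
(Theorem \ref{thm:popa}) is the following.

\begin{thm*}
For every embeddable tracial von Neumann algebra $N$ there are a Popa algebra
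and an extreme, amenable trace $\gamma$ on it with the following property. If
$M$ is a II$_1$ factor and $\gamma$ is $M$-quasidiagonal, then $N$ embeds into
an amplification of $M$.
\end{thm*}

The conclusion is an embedding into $M^t$ itself, not into an ultrapower. No
rigidity is assumed of $N$, and nothing at all is assumed of $M$. The hypothesis
on $N$ is necessary (Remark \ref{rem:sharp}). Moreover, one sufficiently good
approximation is enough to produce the embedding (Theorem \ref{thm:rfd}).

\vspace{2mm}
\noindent{1.3. \bf Applications}

\vspace{2mm}
{\noindent\bf Universal Targets}

We determine exactly when Brown's question has a positive answer over $M$:
every amenable trace is $M$-quasidiagonal if and only if every embeddable
algebra embeds into an amplification of $M$ (Theorem \ref{thm:universal}).
Thus $R^\omega$ works, while no factor with separable predual does.

\vspace{2mm}
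{\noindent\bf Tracial Invariants}

Of the four sets of traces defined in \cite{Br1}, the amenable traces form the
largest. We show that on a Popa algebra it can be strictly larger than the
closed convex hull of the other three (Corollary \ref{cor:hull}). We also show
that amenability is not equivalent to $M$-quasidiagonality for any II$_1$ factor
$M$ (Corollary \ref{cor:never}).

\vspace{2mm}
We should be clear about what is not proved. Our examples are necessarily not
locally reflexive. They leave untouched the quasidiagonality problem for
nuclear and exact algebras, and the UCT problem.

The proof borrows two ideas. Linking the Kazhdan projections of a sequence of
irreducible representations by finitely many shift operators, on a tower with
prescribed multiplicities, is Ozawa's idea \cite{Oz2}, which in turn builds on
Wassermann's work \cite{Wa}. Applying property (T) to a Stinespring projection
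goes back to Kirchberg \cite{Ki}. We use Ozawa's shifts for a different purpose.
They give inequalities which survive in every semifinite algebra, and which
keep norm approximations away from the finite dimensional representations that
make a trace amenable.

Section 2 fixes notation and collects standard facts. The tower is built in
Section 3. Section 4 places an arbitrary MF algebra in a rigid position inside
another one. These are combined in Section 5 to give a residually finite
dimensional example, which is made simple in Section 6. The applications are in
Section 7, and we end with some questions.

\section{Preliminaries}

\subsection{Notation}
C$^*$-algebras and their homomorphisms are unital, except for the ideals
$\bigoplus_n B(K_n)$. They are separable, except for von Neumann algebras and
the quotients $\prod_n B(K_n)/\bigoplus_n B(K_n)$. A C$^*$-algebra is
\emph{residually finite dimensional} if it embeds into $\prod_n B(K_n)$ for
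some finite dimensional Hilbert spaces $K_n$. It is \emph{MF} if it embeds into
the corresponding quotient \cite{BK}. A \emph{symmetry} is a self adjoint
unitary.

A tracial von Neumann algebra comes with a faithful normal tracial state, and
embeddings preserve this state. II$_1$ factors need not have separable predual.
We write $\tr$ for the tracial state of a finite factor and $\otimes$ for the
minimal tensor product. For a u.c.p.\ map $\phi$ we put
\[
\Delta_\phi(x)=\max\big\{\|\phi(x^*x)-\phi(x)^*\phi(x)\|,\
\|\phi(xx^*)-\phi(x)\phi(x)^*\|\big\}^{1/2}.
\]

We use three facts about amenable traces, due to Kirchberg \cite{Ki} and Brown;
see \cite[Propositions 3.4, 3.5 and Theorem 3.6]{Br1}.
\begin{enumerate}
\item[(A1)] A trace $\tau$ on $A$ is amenable if and only if
$|\tau(\sum x_iy_i)|\le\|\sum x_i\otimes y_i\|_{A\otimes A^{op}}$ for all finite
families $x_i,y_i\in A$.
\item[(A2)] The amenable traces form a weak-$*$ closed face of the set of tracial
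states.
\item[(A3)] If $\tau$ is amenable then $\pi_\tau(A)''$ is embeddable.
\end{enumerate}

\subsection{Stinespring's Theorem}

\begin{sublem}\label{lem:dilation}
Let $M$ be a II$_1$ factor and $\phi:A\to M$ a u.c.p.\ map. There are a
semifinite factor $(\cM,\Tr)$, a $*$-homomorphism $\Pi:A\to\cM$ and a projection
$P\in\cM$ with $\Tr(P)=1$ such that $P\cM P=M$ and $P\Pi(x)P=\phi(x)$. We have
$\|[P,\Pi(x)]\|=\Delta_\phi(x)$. If $p\in\cM$ is a nonzero projection of finite
trace then $p\cM p$ is an amplification of $M$.
\end{sublem}

\begin{proof}
Represent $M$ on $L^2(M)$ and let $\Pi$ be the minimal Stinespring dilation of
$\phi$, acting on a space containing $L^2(M)$. The right action of $M$ extends
to a normal action on this space which commutes with $\Pi(A)$ and with the
projection $P$ onto $L^2(M)$; see \cite[Section 1.5]{BO}. Let $\cM$ be the
commutant of this action. It is a factor of type II with $P\cM P=M$. The norm
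formula follows from
\begin{equation}\label{eq:offdiag}
[P,y]=Py(1-P)-(1-P)yP
\end{equation}
and the C$^*$-identity.
\end{proof}

Note that \eqref{eq:offdiag} also gives
\begin{equation}\label{eq:twonorm}
\|[P,y]\|_2\le\sqrt2\,\|[P,y]\|\qquad(y\in\cM)
\end{equation}
for any projection $P$ of trace one.

\subsection{A Kazhdan Group}\label{sec:group}
Throughout the paper
\[
\Lambda=\SL_3(\F_2[x,x^{-1}]),
\]
where $\F_q$ is the field with $q$ elements. The ring is Euclidean, so $\Lambda$
is generated by elementary matrices, and it has property (T) by
\cite[Theorem 1.1]{EJ}. Fix a finite symmetric generating set $S$ and $\kappa>0$
such that, in every unitary representation $\alpha$ of $\Lambda$,
\begin{equation}\label{eq:T}
\kappa\,\|\xi-E\xi\|\le\max_{g\in S}\|\alpha(g)\xi-\xi\|
\end{equation}
for all vectors $\xi$. Here $E$ is the projection onto the invariant vectors.
By \eqref{eq:T}, $0$ is isolated in the spectrum of $\sum_{g\in S}(1-g)^*(1-g)$
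in $C^*(\Lambda)$. The corresponding spectral projection
$\mathbf p\in C^*(\Lambda)$ is the \emph{Kazhdan projection}. It acts as $E$ in
every unitary representation.

We need two families of finite images of $\Lambda$.

First, for $k\ge1$ send $x$ to a generator of $\F_{2^k}^\times$. Then $\Lambda$
maps onto $\SL_3(\F_{2^k})$, which acts doubly transitively on the projective
plane over $\F_{2^k}$. The functions of mean zero on this plane therefore carry
an irreducible representation $(\pi_k,H_k)$ of $\Lambda$. Its dimension is
\[
d_k=4^k+2^k,\qquad\text{and}\qquad d_k<d_{k+1}\le4d_k .
\]

Second, let $\ell=1+e_{12}$ and $t=\operatorname{diag}(x,1,x^{-1})$. Then
$t^i\ell t^{-i}=1+x^ie_{12}$. Hence the images of $\ell$ and $t$ in the finite
group $G_n=\SL_3(\F_2[x]/(x^n-1))$ generate the wreath product
\[
W_n=(\Z/2)^{\Z/n}\rtimes\Z/n .
\]
Here $\ell$ generates the copy of $\Z/2$ at position $0$ and $t$ is the shift.

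\subsection{Two Facts about MF Algebras}

The first is proved with a familiar commutator trick (cf.\ \cite{Fa}).

\begin{sublem}\label{lem:moments}
For every embeddable $(N,\tau_N)$ there is an MF algebra $B$ with the following
property. If $B$ admits a $*$-homomorphism into a tracial von Neumann algebra
$M$, then $N$ embeds into $M$.
\end{sublem}

\begin{proof}
Let $v=(v_1,v_2,\dots)$ be unitaries generating $N$. Since $N$ is embeddable,
there are sequences of unitaries $v^{(n)}=(v_1^{(n)},v_2^{(n)},\dots)$ in matrix
algebras $M_{m(n)}(\C)$ such that $\tr(w(v^{(n)}))\to\tau_N(w(v))$ for every group
word $w$.

A self adjoint matrix $h$ of trace zero can be written as $y^*y-yy^*$ with
$\|y\|^2\le2\|h\|$. Indeed, order its eigenvalues so that all partial sums $s_j$
lie in $[0,2\|h\|]$, and let $y$ be the weighted shift with weights $s_j^{1/2}$.
Apply this to the real and imaginary parts of $w(v^{(n)})-\tr(w(v^{(n)}))1$, for
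every $w$ and $n$. We obtain countably many bounded sequences of matrices. Let
$B\subset\prod M_{m(n)}(\C)/\bigoplus M_{m(n)}(\C)$ be generated by these and by
the unitaries $\tilde v_j=(v_j^{(n)})_n$.

In $B$ each $w(\tilde v)-\tau_N(w(v))1$ is a linear combination of commutators.
So the images of the $\tilde v_j$ in $M$ have the same joint moments as the $v_j$,
and they generate a copy of $N$.
\end{proof}

\begin{sublem}\label{lem:symmetries}
Every MF algebra is contained in an MF algebra generated by four symmetries.
\end{sublem}

\begin{proof}
If $B$ is MF then so is $B_1=B\otimes M_{2^\infty}$, being an inductive limit of
MF algebras \cite{BK}. By a theorem of Olsen and Zame \cite{OZ}, the tensor
product of a separable unital C$^*$-algebra with a UHF algebra is singly
generated. Hence $B_1$ is generated by two unitaries $v_1,v_2$. The MF algebra
$M_2(B_1)$ is generated by
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
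\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}0&v_1\\v_1^*&0\end{pmatrix},\quad
\begin{pmatrix}0&v_2\\v_2^*&0\end{pmatrix}.\qedhere
\]
\end{proof}

\section{A Tower of Representations}

We describe the idea before giving the construction. We stack the
representations $\pi_1,\dots,\pi_n$ into a tower. Usually level $k$ has five
times the multiplicity of level $k+1$, but there are rare long stretches on which
the multiplicity is constant. The projection onto such a stretch is almost
invariant in the $2$-norm. A projection which is almost invariant in
\emph{operator norm} behaves quite differently. It has a well defined
multiplicity $c_k$ at every level, and these numbers must decrease at least as
fast as those of the tower. So if it is small at the first level, it is small on
all the levels put together.

Define
\[
w_k=\begin{cases}1&\text{if }j^3\le k<j^3+j\text{ for some integer }j\ge1,\\
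5&\text{otherwise.}\end{cases}
\]
At most $k^{2/3}$ of the numbers $w_1,\dots,w_k$ equal $1$. Since
$d_k\le2\cdot4^k$,
\begin{equation}\label{eq:sum}
C_0=\sum_{k\ge1}\frac{d_k}{w_1\cdots w_{k-1}}<\infty .
\end{equation}
For $1\le k\le n$ put $V_{n,k}=\C^{w_k}\otimes\cdots\otimes\C^{w_{n-1}}$, with
$V_{n,n}=\C$, and let
\[
L_n=\bigoplus_{k=1}^nH_k\otimes V_{n,k}.
\]
We call the $k$-th summand \emph{level $k$}. Choose isometries
$\iota_k:H_k\to H_{k+1}$. Define elements $\sigma(g)$, $g\in\Lambda$, and
$a_1,\dots,a_5$ of $\prod_nB(L_n)$ as follows. The unitary $\sigma(g)$ acts on
level $k$ as $\pi_k(g)\otimes1$. The contraction $a_i$ vanishes on level $1$ and
maps level $k+1$ to level $k$ by
\[
a_i(\xi\otimes v)=\iota_k^*\xi\otimes(\epsilon_i\otimes v),
\qquad\xi\in H_{k+1},\ v\in V_{n,k+1}.
\]
Here $\epsilon_1,\dots,\epsilon_{w_k}$ is the standard basis of $\C^{w_k}$, and
$\epsilon_i=0$ for $i>w_k$. Put
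\[
\fF_0=\sigma(S)\cup\{a_1,\dots,a_5\},\qquad A_0=C^*(\fF_0).
\]

Fix matrix units $(e_{rs})$ of $B(H_k)$. Let $e^k_{rs}\in\prod_nB(L_n)$ act as
$e_{rs}\otimes1$ on level $k$ and as zero on the other levels. By Schur's lemma,
the image of the Kazhdan projection under $\sigma\otimes\bar\pi_k$ is
\begin{equation}\label{eq:qk}
q_k=\frac1{d_k}\sum_{r,s}e^k_{rs}\otimes\bar e_{rs}\ \in\
C^*(\sigma(\Lambda))\otimes B(\bar H_k).
\end{equation}
In particular the $e^k_{rs}$ belong to $C^*(\sigma(\Lambda))$. So does the
projection $z_k=\sum_re^k_{rr}$ onto level $k$, which is central in that algebra.

In $L_n\otimes\bar H_k$, $n\ge k$, the range of $q_k$ is $\Omega_k\otimes V_{n,k}$,
where $\Omega_k\in H_k\otimes\bar H_k$ is the canonical invariant unit vector. We
have $(\iota_k^*\otimes\bar\iota_k^{\,*})\Omega_{k+1}=(d_k/d_{k+1})^{1/2}\Omega_k$.
Hence the elements
\[
v_{k,i}=(d_{k+1}/d_k)^{1/2}\,(a_i\otimes\bar\iota_k^{\,*})\,q_{k+1}
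\ \in\ A_0\otimes B(\bar H_{k+1},\bar H_k)
\]
send $\Omega_{k+1}\otimes v$ to $\Omega_k\otimes(\epsilon_i\otimes v)$. It follows
that
\begin{equation}\label{eq:v}
v_{k,i}^*v_{k,j}=\delta_{ij}\,q_{k+1},\qquad q_kv_{k,i}=v_{k,i}
\qquad(1\le i,j\le w_k).
\end{equation}
(In the coordinates $n\le k$ both $q_{k+1}$ and $v_{k,i}$ vanish.)

\begin{lem}\label{lem:folner}
Let $n_j=j^3+j$ and let $F_j\in B(L_{n_j})$ be the projection onto the levels
$j^3,\dots,n_j$. Then $\|[F_j,x_{n_j}]\|_{HS}/\|F_j\|_{HS}\to0$ for every
$x=(x_n)\in A_0$.
\end{lem}

\begin{proof}
The elements with this property form a C$^*$-algebra, so we only check the
generators. The $\sigma(g)$ commute with $F_j$. Since $a_i$ lowers the level by
one, its commutator with $F_j$ is a contraction which vanishes off level $j^3$.
That level has dimension $d_{j^3}$, while $F_j$ has rank at least
$(j+1)d_{j^3}$.
\end{proof}

The following is the main estimate. Its point is that finitely many commutators
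control all the levels at once.

\begin{prop}\label{prop:tower}
There are constants $\delta_0>0$ and $C>0$ with the following property. Let
$(\cM,\Tr)$ be a semifinite factor, $\Pi:A_0\to\cM$ a $*$-homomorphism and
$P\in\cM$ a projection of trace one. If $\|[P,\Pi(x)]\|\le\delta\le\delta_0$ for
all $x\in\fF_0$, then
\[
\sum_{k\ge1}\Tr(\Pi(z_k)P)\le C\big(\Tr(\Pi(z_1)P)+\delta^2\big).
\]
\end{prop}

\begin{proof}
We use $\Tr$ also for its tensor product with the unnormalized trace of a matrix
algebra, and we write $P$ for $P\otimes1$. Put
\[
Z_k=\Pi(z_k),\qquad Q_k=(\Pi\otimes\id)(q_k),\qquad y_k=Q_kPQ_k .
\]
Each $y_k$ is a positive contraction of finite trace. Let $f_k$ be its spectral
projection for $(1/2,1]$, and let $c_k=\Tr(f_k)$.

\vspace{1mm}\noindent
\emph{Step 1: the $y_k$ are uniformly close to projections.}
Choose $b=\sum b_gg\in\C\Lambda$ with $\|b-\mathbf p\|\le1/160$. Choose
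$0<\delta_0\le1/40$ with $\delta_0\sum|b_g||g|\le1/80$, where $|g|$ is the word
length with respect to $S$. The projection $Q_k$ is the image of $\mathbf p$ under
$g\mapsto\Pi(\sigma(g))\otimes\bar\pi_k(g)$. The commutator of this unitary with
$P$ has norm at most $|g|\delta$. Therefore
\begin{equation}\label{eq:PQ}
\|[P,Q_k]\|\le1/40\qquad\text{for all }k.
\end{equation}
Hence $y_k-y_k^2=Q_kP(1-Q_k)PQ_k$ has norm at most $1/1600$. In particular
$y_k$ has no spectrum in $(1/2,3/4)$, so
\begin{equation}\label{eq:gap}
f_kPf_k=f_ky_k\ge\tfrac34f_k .
\end{equation}

\vspace{1mm}\noindent
\emph{Step 2: $w_kc_{k+1}\le c_k$.}
Let $V$ be the row with entries $(\Pi\otimes\id)(v_{k,i})$, $1\le i\le w_k$. By
\eqref{eq:v}, $V^*V=Q_{k+1}\otimes1_{w_k}$ and $Q_kV=V$. By \eqref{eq:PQ} and
$d_{k+1}\le4d_k$, each entry of $PV-VP$ has norm at most
$2(\delta+1/40)\le1/10$. So $\|PV-VP\|\le\sqrt5/10$.

Let $f=f_{k+1}\otimes1_{w_k}$. Then $fV^*PVf-fPf=fV^*(PV-VP)f$, and \eqref{eq:gap}
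gives
\[
fV^*PVf\ge\beta f,\qquad\beta=\tfrac34-\tfrac{\sqrt5}{10}>\tfrac12 .
\]
Thus the projection $f'=VfV^*\le Q_k$ satisfies $f'y_kf'=f'Pf'\ge\beta f'$. Since
$y_k\le1/2$ on the range of $1-f_k$, we get $f'\wedge(1-f_k)=0$. So $f'$ is
equivalent to a subprojection of $f_k$. As $\Tr(f')=w_kc_{k+1}$, the claim
follows. With \eqref{eq:sum} it yields
\begin{equation}\label{eq:decay}
\sum_kd_kc_k\le C_0c_1 .
\end{equation}

\vspace{1mm}\noindent
\emph{Step 3: the total error is small.}
Let $\Lambda$ act on $L^2(\cM,\Tr)$ by conjugation with $\Pi\circ\sigma$, and let
$E$ be the projection onto the invariant vectors. These are the vectors which
commute with $\Pi(C^*(\sigma(\Lambda)))$. Left multiplication by $Z_k$ commutes
with the action, and hence with $E$. Moreover
\[
Z_kE(\xi)=\frac1{d_k}\sum_{r,s}\Pi(e^k_{rs})\,\xi\,\Pi(e^k_{sr}).
\]
Indeed, both sides define the orthogonal projection onto the vectors
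$\xi=Z_k\xi Z_k$ which commute with all the $\Pi(e^k_{rs})$. From \eqref{eq:qk} we
compute
\begin{align*}
d_k\Tr(y_k)&=\Tr(Z_kP)=\|Z_kP\|_2^2,\\
d_k\Tr(y_k^2)&=\frac1{d_k}\sum_{r,s}\Tr\big(\Pi(e^k_{rs})P\Pi(e^k_{sr})P\big)
=\|Z_kE(P)\|_2^2 .
\end{align*}
The difference of these quantities is $\|Z_k(P-E(P))\|_2^2$. The $Z_k$ are
mutually orthogonal, so \eqref{eq:T} and \eqref{eq:twonorm} give
\begin{equation}\label{eq:error}
\sum_kd_k\Tr(y_k-y_k^2)\le\|P-E(P)\|_2^2\le2\delta^2/\kappa^2 .
\end{equation}

By functional calculus $y_k\le f_k+2(y_k-y_k^2)$ and $f_1\le2y_1$. Combining this
with \eqref{eq:decay} and \eqref{eq:error}, we obtain
\[
\sum_k\Tr(Z_kP)=\sum_kd_k\Tr(y_k)\le C_0c_1+\frac{4\delta^2}{\kappa^2}
\le\frac{2C_0}{d_1}\Tr(Z_1P)+\frac{4\delta^2}{\kappa^2}.\qedhere
\]
\end{proof}

\section{Rigid Embeddings of MF Algebras}

To get an honest embedding out of an approximation we must move an almost
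central vector to a central one. Since $N$ has no rigidity of its own, we
enlarge it. Chifan, Drimbe and Ioana showed that every separable tracial von
Neumann algebra embeds into a factor with property (T) \cite{CDI}. We need only a
relative property (T), but we need it for C$^*$-algebras and we must retain the
matrix models.

The idea is to take infinitely many commuting copies of a generating set of
symmetries. The copies of a single generator, together with the shift, form a
lamplighter group, which we extend to a representation of $\Lambda$. This makes
each generator rigid separately. The shift is asymptotically abelian, and a
classical argument (cf.\ \cite[Section 4.3]{BR}) then makes them rigid jointly.

\begin{prop}\label{prop:rigid}
Let $B$ be an MF algebra. There are finite dimensional Hilbert spaces $K_n\ne0$
and unitary representations $\rho_0,\dots,\rho_4$ of $\Lambda$ in $\prod_nB(K_n)$
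with the following properties. Let $\dot\rho_a$ be the image of $\rho_a$ in
$\prod_nB(K_n)/\bigoplus_nB(K_n)$, and let $D$ be the C$^*$-algebra generated by
all the $\dot\rho_a(\Lambda)$.
\begin{enumerate}
\item $D$ contains a copy of $B$.
\item Let $\mathcal H$ be a Hilbert space with commuting left and right
$*$-representations of $D$. For every $\xi\in\mathcal H$ there is
$\xi'\in\mathcal H$ which commutes with this copy of $B$ and satisfies
\[
\|\xi-\xi'\|\le\frac5\kappa\,\max_{0\le a\le4,\ g\in S}
\|\dot\rho_a(g)\xi-\xi\dot\rho_a(g)\| .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:symmetries} we may assume that $B$ is generated by symmetries
$u_1,\dots,u_4$. Embed $B$ unitally into
$\prod M_{m(n)}(\C)/\bigoplus M_{m(n)}(\C)$. Projections lift from this quotient,
so $u_a$ lifts to a sequence of symmetries $(u_a^{(n)})_n$. Put $u_0^{(n)}=1$.

For $0\le a\le4$, let $\theta_a^{(n)}$ be the representation of $W_n$ on
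$\bigotimes_{\Z/n}\C^{m(n)}$ in which $t$ shifts the tensor factors and $\ell$ acts
as $u_a^{(n)}$ on the factor at position $0$. Let $\lambda_n$ be the regular
representation of $G_n$, and put
\[
K_n=\Big(\bigotimes_{\Z/n}\C^{m(n)}\Big)\otimes\ell^2(G_n).
\]
The representations $\theta_a^{(n)}\otimes\lambda_n|_{W_n}$ and
$1\otimes\lambda_n|_{W_n}$ of $W_n$ on $K_n$ have the same character, so they are
unitarily equivalent. The second extends to $G_n$, and hence so does the first.
Composing an extension with $\Lambda\to G_n$ gives a representation
$\rho_a^{(n)}$ of $\Lambda$. Let $\rho_a=(\rho_a^{(n)})_n$.

The unitary $T=\dot\rho_a(t)$ does not depend on $a$. Define symmetries
\[
b_{a,i}=T^i\dot\rho_a(\ell)T^{-i}\in D\qquad(0\le a\le4,\ i\in\Z).
\]
In the $n$-th coordinate, $b_{a,i}$ is $u_a^{(n)}$ at position $i$, tensored with
$\lambda_n(t^i\ell t^{-i})$. Consequently
\begin{equation}\label{eq:local}
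b_{a,i}\,b_{a',i'}=b_{a',i'}\,b_{a,i}\qquad\text{whenever }i\ne i',
\end{equation}
since this holds in all coordinates $n>|i-i'|$. Also $b_{a,0}b_{0,0}$ is
represented by $u_a^{(n)}$ at position $0$, tensored with the identity. So the
elements $b_{a,0}b_{0,0}$, $1\le a\le4$, generate a copy of $B$. This proves (1).

For (2), write $\alpha(u)\xi=u\xi u^*$ for unitaries $u\in D$. Let $F$ be the
projection onto the vectors fixed by $\alpha(T)$. Let $E_a$ be the projection onto
the vectors fixed by $\alpha(b_{a,i})$ for all $i\in\Z$. Then $E_a$ commutes with
$\alpha(T)$, so $E_aF=FE_aF$ is a projection. We claim that the five projections
$E_aF$ commute with each other.

Note that $E_a$ is the strong limit, as $l\to\infty$, of the projections
\[
E_{a,l}=\prod_{|i|\le l}\tfrac12\big(1+\alpha(b_{a,i})\big).
\]
Fix $a,a'$ and $l$. Put $X=E_{a,l}$, $Y=E_{a',l}$ and
$Y_j=\alpha(T)^jY\alpha(T)^{-j}$. By \eqref{eq:local}, $X$ commutes with $Y_j$
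when $j>2l$. The mean ergodic theorem gives, with strong limits,
\[
FXFYF=\lim_{m\to\infty}\frac1m\sum_{j=1}^mFXY_jF
=\lim_{m\to\infty}\frac1m\sum_{j=1}^mFY_jXF=FYFXF .
\]
Letting $l\to\infty$ proves the claim.

Now set $\xi'=\big(\prod_{a=0}^4E_aF\big)\xi$. By the claim, $\xi'$ is fixed by
every $\alpha(b_{a,0})$, so it commutes with $B$. Also
$\|\xi-\xi'\|\le\sum_a\|\xi-E_aF\xi\|$. The range of $E_aF$ contains all vectors
fixed by $\alpha(\dot\rho_a(\Lambda))$. So \eqref{eq:T} bounds the $a$-th summand
by $\kappa^{-1}\max_{g\in S}\|\dot\rho_a(g)\xi-\xi\dot\rho_a(g)\|$.
\end{proof}

\section{The Residually Finite Dimensional Case}

We now tensor the two constructions coordinate by coordinate. The tower forces a
norm approximation to live mostly on the quotient by the finite dimensional
summands, and on that quotient Proposition \ref{prop:rigid} applies.

\begin{thm}\label{thm:rfd}
Let $N$ be an embeddable tracial von Neumann algebra. There are a residually
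finite dimensional C$^*$-algebra $A$, a projection $e\in A$, a finite set
$\fF\subset A$ and $\delta>0$ such that:
\begin{enumerate}
\item $A$ has an amenable trace $\tau$ with $\tau(e)=0$.
\item If $M$ is a II$_1$ factor and $\phi:A\to M$ is a u.c.p.\ map with
$\tr(\phi(e))\le\delta$ and $\Delta_\phi(x)\le\delta$ for all $x\in\fF$, then $N$
embeds into an amplification of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $B$ from Lemma \ref{lem:moments}, and then $K_n$, $\rho_a$ and $D$ from
Proposition \ref{prop:rigid}. Regard $\prod_nB(L_n)$ and $\prod_nB(K_n)$ as
commuting subalgebras of $\prod_nB(L_n\otimes K_n)$. Put
\[
J=\bigoplus_nB(L_n\otimes K_n),\qquad
\fF=\fF_0\cup\bigcup_{a=0}^4\rho_a(S),\qquad A=C^*(\fF)+J,
\]
and let $e=z_1$. The algebra $A$ is separable and residually finite dimensional.
It contains $A_0$, and $A/J$ contains $D$.

(1) Consider the projections $F_j\otimes1\in B(L_{n_j}\otimes K_{n_j})$. They
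commute with the $\rho_a(g)$, and the coordinates of elements of $J$ tend to zero
in norm. So the conclusion of Lemma \ref{lem:folner} holds for these projections
and every $x\in A$. The compressions by $F_j\otimes1$ are therefore u.c.p.\ maps
into matrix algebras which are asymptotically multiplicative in the $2$-norm.
Along a subsequence, their compositions with the normalized traces converge to an
amenable trace $\tau$. For $j\ge2$ they annihilate $e$, so $\tau(e)=0$.

(2) With the constants of Proposition \ref{prop:tower}, choose $\delta>0$ so that
\[
\delta\le\delta_0,\qquad C(\delta+\delta^2)\le\frac1{16},\qquad
\frac{5\sqrt2\,\delta}\kappa<\frac12 .
\]
Given $\phi$ as in the statement, take $\cM$, $\Pi$ and $P$ from
Lemma \ref{lem:dilation}.

Let $1_n\in J$ be the unit of the $n$-th summand and put
$Z=\sum_n\Pi(1_n)\in\cM$. The projections $1_n$ are central in $A$, so $Z$
commutes with $\Pi(A)$. Since $1_n\le z_1+\dots+z_n$, we have
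$Z\le\sum_k\Pi(z_k)$. Proposition \ref{prop:tower} now gives
\[
\|ZP\|_2^2=\Tr(ZP)\le C(\delta+\delta^2)\le\frac1{16}.
\]
Hence $\xi=(1-Z)P(1-Z)$ satisfies $\|\xi\|_2\ge1-2\|ZP\|_2\ge1/2$.

Let $\cM_1=(1-Z)\cM(1-Z)$. The homomorphism $x\mapsto(1-Z)\Pi(x)$ vanishes on
$J$, so it induces $\Pi_1:A/J\to\cM_1$. Through $\Pi_1$ the algebra $D$ acts on
both sides of $L^2(\cM_1,\Tr)$. By \eqref{eq:twonorm},
\[
\|[\xi,\Pi_1(\dot\rho_a(g))]\|_2\le\|[P,\Pi(\rho_a(g))]\|_2\le\sqrt2\,\delta
\qquad(0\le a\le4,\ g\in S).
\]
Proposition \ref{prop:rigid} provides $\xi'\in L^2(\cM_1,\Tr)$ which commutes with
$\Pi_1(B)$ and satisfies $\|\xi-\xi'\|_2<1/2$. In particular $\xi'\ne0$.

View $\xi'$ as an operator affiliated with $\cM_1$. For small $s>0$, the spectral
projection $p$ of $|\xi'|$ for $(s,\infty)$ is nonzero. It has finite trace and
commutes with $\Pi_1(B)$. So $x\mapsto\Pi_1(x)p$ is a unital $*$-homomorphism
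$B\to p\cM p$. By Lemma \ref{lem:moments}, $N$ embeds into $p\cM p$, which is an
amplification of $M$.
\end{proof}

\section{The Case of Popa Algebras}

The condition on the trace in Theorem \ref{thm:rfd}(2) tolerates a small error.
We can therefore pass to a simple algebra by an approximately trace preserving
embedding.

We use Brown's construction in \cite[Theorem 2.5.1 and its proof]{Br1}, which
gives the following. Let $A$ be residually finite dimensional, let $\tau$ be a
trace on $A$ and let $\varepsilon>0$. There is a Popa algebra $\mathcal A$ which is
the closure of an increasing union of unital subalgebras
$E_i\cong A\otimes M_{r(i)}(\C)$. There are also a trace $\gamma_0$ on
$\mathcal A$ and a unital embedding $\iota:A\to\mathcal A$ such that
$\|\gamma_0\circ\iota-\tau\|\le\varepsilon$. The trace $\gamma_0$ is a weak-$*$
cluster point of a sequence of states, the $i$-th of which extends the trace
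$\tau\otimes\tr$ of $E_i$.

\begin{thm}\label{thm:popa}
For every embeddable $N$ there are a Popa algebra $\mathcal A$ and an amenable
trace $\gamma$ on $\mathcal A$ such that $\pi_\gamma(\mathcal A)''$ is a II$_1$
factor and the following holds. If $\gamma$ is $M$-quasidiagonal for a II$_1$
factor $M$, then $N$ embeds into an amplification of $M$.

In fact there are a projection $e\in\mathcal A$ and $\delta>\gamma(e)$ such that
this implication holds for every trace $\gamma'$ on $\mathcal A$ with
$\gamma'(e)<\delta$.
\end{thm}

\begin{proof}
Take $A,e,\fF,\delta,\tau$ from Theorem \ref{thm:rfd} and apply the construction
with $\varepsilon=\delta/2$. Identify $A$ with $\iota(A)$. Then
$\gamma_0(e)<\delta$.

The traces $\tau\otimes\tr$ are amenable, and amenability passes to unital
subalgebras. By (A2), the restriction of $\gamma_0$ to each $E_i$ is amenable.
The inclusions $E_i\otimes E_i^{op}\subset\mathcal A\otimes\mathcal A^{op}$ are
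isometric and $\bigcup E_i$ is dense, so (A1) shows that $\gamma_0$ is amenable.

Evaluation at $e$ attains its minimum over the amenable traces at an extreme
point $\gamma$ of that set, and $\gamma(e)<\delta$. By (A2), $\gamma$ is an extreme
trace. Its GNS algebra is a finite factor containing the infinite dimensional
simple algebra $\mathcal A$, so it is of type II$_1$.

Finally, suppose that $\gamma'(e)<\delta$ and that
$\phi_n:\mathcal A\to M^{t_n}$ approximate $\gamma'$ as in
Definition \ref{def:MQD}. For large $n$, the restriction of $\phi_n$ to $A$
satisfies the hypotheses of Theorem \ref{thm:rfd}(2). So $N$ embeds into an
amplification of $M^{t_n}$, which is an amplification of $M$.
\end{proof}

\begin{rem}\label{rem:sharp}
Only embeddable algebras can occur here. The trace $\gamma$ is trivially
$M$-quasidiagonal for $M=\pi_\gamma(\mathcal A)''$. This factor and its
amplifications are embeddable by (A3). So the existence of a trace as in
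Theorem \ref{thm:popa} characterizes the embeddability of $N$.
\end{rem}

\section{Universal Targets and Connes Embeddability}

\begin{thm}\label{thm:universal}
For a II$_1$ factor $M$ the following are equivalent:
\begin{enumerate}
\item Every amenable trace on every C$^*$-algebra is $M$-quasidiagonal.
\item Every amenable trace on every residually finite dimensional C$^*$-algebra is
$M$-quasidiagonal.
\item Every extreme amenable trace on every Popa algebra is $M$-quasidiagonal.
\item Every embeddable tracial von Neumann algebra embeds into an amplification
of $M$.
\end{enumerate}
These conditions hold for $M=R^\omega$. They fail whenever $M$ has separable
predual.
\end{thm}

\begin{proof}
Clearly (1) implies (2) and (3). Theorem \ref{thm:rfd} gives
(2) $\Longrightarrow$ (4), and Theorem \ref{thm:popa} gives
(3) $\Longrightarrow$ (4).

(4) $\Longrightarrow$ (1). If $\tau$ is amenable then $\pi_\tau(A)''$ is
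embeddable by (A3), so it embeds into some $M^t$. The resulting trace preserving
homomorphism $A\to M^t$ serves as $\phi_n$ for all $n$.

The factor $R^\omega$ satisfies (4) by definition. If $M$ satisfies (4) then
$M\bar\otimes R$ contains every embeddable algebra, because
$M^t\subset M^t\bar\otimes R^{1/t}\cong M\bar\otimes R$. Nicoara, Popa and Sasyk
\cite{NPS}, refining Ozawa's theorem \cite{Oz1}, showed that a II$_1$ factor with
separable predual contains the twisted group factor
$L_{\mu_\alpha}(\Z^2\rtimes\SL_2(\Z))$ for only countably many
$\alpha\in\mathbb T$. These factors are embeddable \cite{NPS}. So $M$ cannot have
separable predual.
\end{proof}

Besides the amenable and the quasidiagonal traces, \cite{Br1} considers their
uniform versions. The uniformly amenable traces are exactly those with
hyperfinite GNS algebra \cite[Theorem 3.8]{Br1}, and the uniformly quasidiagonal
traces are in particular quasidiagonal.

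\begin{cor}\label{cor:hull}
There is a Popa algebra with an extreme amenable trace which is not in the
weak-$*$ closed convex hull of the quasidiagonal traces and the uniformly amenable
traces. This trace can be chosen so that it is not $M$-quasidiagonal when $M$ is
$R$ or a free group factor.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:popa} to $N=L(\SL_3(\Z))$, which is embeddable because the
group is residually finite. This factor has property (T), so it embeds into no
II$_1$ factor with the Haagerup property \cite{CJ}. In particular it embeds into no
amplification of $R$ or of a free group factor. This gives the last assertion.

Quasidiagonal traces and uniformly amenable traces are $R$-quasidiagonal. So they
all lie in the closed convex set $\{\gamma':\gamma'(e)\ge\delta\}$, which does not
contain $\gamma$.
\end{proof}

\begin{cor}\label{cor:never}
There is no II$_1$ factor $M$ for which the amenable traces and the
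$M$-quasidiagonal traces coincide on all C$^*$-algebras.
\end{cor}

\begin{proof}
Suppose they coincide. The trace of $M$ is $M$-quasidiagonal on each separable
C$^*$-subalgebra of $M$, and hence amenable there. So the inequality in (A1) holds
on all of $M$, and $M$ is injective \cite{Co}. Then the amplifications of $M$
contain no non-injective factor. This contradicts the implication
(1) $\Longrightarrow$ (4) of Theorem \ref{thm:universal}.
\end{proof}

\section{Questions}

\begin{enumerate}
\item Is every $R$-quasidiagonal trace on an exact C$^*$-algebra quasidiagonal?
For exact algebras the $R$-quasidiagonal traces are precisely the amenable ones.
So this is the part of Brown's question which matters for classification, and our
methods do not reach it.

\item For which embeddable factors $N$ is every amenable trace with GNS algebra
$N$ necessarily $R$-quasidiagonal? This holds for $N=R$. Theorem \ref{thm:popa}
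prescribes only a subalgebra of an amplification of the GNS algebra.

\item Is there an amenable trace, with non-hyperfinite factorial GNS algebra,
which is $M$-quasidiagonal exactly when that GNS algebra embeds into an
amplification of $M$?

\item Complete positivity enters our argument through the dilation. Which II$_1$
factors embed, with no lifting requirement, into the operator norm ultrapower of
$R$? Do the free group factors?
\end{enumerate}

\end{document}
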